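\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand\odd{\chi_{\mathrm{odd}}}

\title{Partitioning a graph into odd induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A vertex coloring of a graph $G$ is odd if each color class induces a subgraph with all degrees odd. Such a coloring exists exactly when all components of $G$ have even order, and the least number of colors it needs is denoted by $\odd(G)$. How large can $\odd(G)$ be for a graph on $n$ vertices? In 2001 Scott showed that the answer lies between $\Omega(\sqrt n)$ and $o(n)$.

We prove that the answer is $\sqrt{2n}+O(1)$. The upper bound remains true when the parity of the degree of every vertex in its color class is prescribed in any feasible way.
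\end{abstract}

\section{Introduction}

Call a coloring of the vertices of a graph $G$ \emph{odd} if every vertex has an odd number of neighbors of its own color. The least number of colors in an odd coloring is the \emph{odd chromatic number} of $G$, written $\odd(G)$. The same name is also in use for a variant of proper coloring, which plays no role here.

By the handshaking lemma, an odd coloring can exist only if every component of $G$ has even order, and Scott \cite{Scott01} proved that this condition is sufficient. The number of colors may be far from $\chi(G)$ in either direction. A clique of even order needs just one color. On the other hand, the two neighbors of a vertex of degree $2$ must be colored differently, so a clique with every edge subdivided once is bipartite and needs many colors.

The notion goes back to a theorem of Gallai, by which every graph splits into two induced subgraphs with all degrees even (see \cite[Problem 5.17]{Lovasz}). This theorem suggests two problems about odd degrees. One is to find a single large induced subgraph with all degrees odd. It was solved by Ferber and Krivelevich \cite{FK}, who found one of linear order in every graph without isolated vertices. The other is to split the whole graph into few such subgraphs.

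We are concerned with the second problem: what is the largest odd chromatic number of a graph on $n$ vertices? Scott \cite{Scott01} showed that it is $o(n)$, and that subdivided cliques need $\Omega(\sqrt n)$ colors. Later work has dealt with special classes. Belmonte and Sau \cite{BS} bounded $\odd$ in terms of treewidth, and Aashtab, Akbari, Ghanbari and Shidani \cite{AAGS} treated planar and subcubic graphs. Belmonte, Harutyunyan, K\"ohler and Melissinos \cite{BHKM} obtained, among other results, the bound $O(\sqrt n)$ for graphs of girth at least $7$. As far as we know, no bound of the form $n^{1-\epsilon}$ has been published for general graphs. The theorem of Ferber and Krivelevich cannot simply be iterated, because deleting a color class may leave components of odd order.

It is convenient to work with arbitrary parities. For $T\subseteq V(G)$, a \emph{$T$-coloring} of $G$ is a coloring in which the vertices with an odd number of neighbors of their own color are precisely those of $T$. Odd colorings correspond to $T=V(G)$, and Gallai's theorem to $T=\emptyset$. The usual argument for the existence of odd colorings gives the following bound.

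\begin{theorem}
\label{thm_cover}
Let $G$ be a connected graph with a vertex cover of size $\tau$, and let $T\subseteq V(G)$ have even size. Then $G$ has a $T$-coloring with at most $\tau+1$ colors.
\end{theorem}

A subdivided clique on $n$ vertices has a vertex cover of size about $\sqrt{2n}$. Can a graph with no small vertex cover require many more colors? Our main theorem says that it cannot.

\begin{theorem}
\label{thm_main}
There is an absolute constant $C$ with the following property. If $G$ is a connected graph on $n$ vertices and $T\subseteq V(G)$ has even size, then $G$ has a $T$-coloring with at most
$$
\sqrt{2n}+C
$$
colors. In particular, $\odd(G)\leq\sqrt{2n}+C$ for every graph $G$ on $n$ vertices whose components all have even order.
\end{theorem}

Only the value of $C$ can be improved, as a small modification of Scott's example shows.

\begin{theorem}
\label{thm_lower}
For every even $n\geq 4$ there is a connected graph $G$ on $n$ vertices with $\odd(G)>\sqrt{2n}-1$.
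\end{theorem}

Thus the number of odd induced subgraphs needed to partition a connected graph of even order $n$ is, in the worst case, $\sqrt{2n}+O(1)$.

The proof has features in common with the work of D\k{e}bski and Przyby\l{}o \cite{DP} on conflict-free colorings of line graphs, where a color has to be seen exactly once rather than an odd number of times. In one round of their procedure, every vertex of high degree picks an edge and tosses a coin. The picks form a sparse graph that is easy to handle, the coins satisfy a fixed fraction of the demands, and whatever is satisfied is deleted before the next round starts with new colors. Our rounds are also built from picks and coins. There are two new difficulties: a deletion must leave the graph connected, and the number of vertices satisfied in a round has to be counted without any loss.

Section \ref{section_prelims} lists the tools. Section \ref{section_side} contains the short proofs of Theorems \ref{thm_cover} and \ref{thm_lower}, and Section \ref{section_main} the proof of Theorem \ref{thm_main}. Two remaining questions are stated in Section \ref{section_final}.

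\section{Preliminaries}
\label{section_prelims}

Graphs are finite and simple, and connected graphs are nonempty. For a set $A$ of vertices, $N(A)$ is the set of vertices outside $A$ with a neighbor in $A$, and $N[A]=A\cup N(A)$. We call $A$ connected if it induces a connected graph.

We rely on two results about parities of degrees, from \cite[Problem 5.17]{Lovasz} and \cite{FK} respectively.

\begin{theorem}[Gallai]
\label{thm_gallai}
The vertex set of every graph can be partitioned into two sets, possibly empty, each of which induces a subgraph with all degrees even.
\end{theorem}

\begin{theorem}[Ferber and Krivelevich]
\label{thm_fk}
Every graph on $n$ vertices without isolated vertices has an induced subgraph on at least $n/10000$ vertices with all degrees odd.
\end{theorem}

The third tool is the weighted form of the Caro--Wei bound. Like the unweighted form (see \cite{AS}), it follows by ordering the vertices at random and taking those that precede all their neighbors.

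\begin{theorem}[Caro--Wei Bound]
\label{thm_cw}
A graph with nonnegative vertex weights $g(x)$ has an independent set of weight at least $\sum_x g(x)/(\deg(x)+1)$.
\end{theorem}

Finally, we record two standard observations on connectivity.

\begin{lemma}
\label{lemma_connect}
Let $G$ be a connected graph with at least two vertices.
\begin{enumerate}
\item[(a)] If every vertex is within distance $2$ of a set $A$, and $G[A]$ has $r$ components, then $A$ can be made connected by adding at most $4r$ vertices.
\item[(b)] Every independent set $J$ has a subset $R$ with $|R|\leq |N(J)|$ such that $G-J'$ is connected for all $J'\subseteq J\setminus R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) While $G[A]$ is disconnected, two of its components are joined by a path of length at most $5$. Adding the inner vertices of this path decreases the number of components.

(b) Assume that $J\neq\emptyset$. Every component of $G-J$ meets $N(J)$, so there are at most $|N(J)|$ of them. Put the vertices of $J$ back one at a time, always choosing one that merges at least two components. As $J$ is independent, this is possible until the graph is connected. Let $R$ be the set of vertices put back. Every other vertex of $J$ has a neighbor outside $J$, so $R$ is as required.
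\end{proof}

\section{Proofs of Theorems \ref{thm_cover} and \ref{thm_lower}}
\label{section_side}

For Theorem \ref{thm_cover} we split the graph into connected induced subgraphs with the right parities, as in Scott's perfect forest theorem \cite{Scott01}, and count them.

\begin{proof}[Proof of Theorem \ref{thm_cover}]
Split $T$ into pairs and join each pair by a path. The symmetric difference of these paths is the edge set of a spanning subgraph whose vertices of odd degree are exactly those of $T$. Let $F$ be such a spanning subgraph with the fewest edges. If an edge $uv\in E(G)\setminus E(F)$ had both ends in one component of $F$, we could replace a path from $u$ to $v$ in $F$ by $uv$ and get a smaller one. So the components of $F$ are induced subgraphs of $G$.

Give a separate color to each component of $F$ that meets the vertex cover. The other components are single vertices outside $T$. They form an independent set, so one more color suffices for all of them.
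\end{proof}

The graph in Theorem \ref{thm_lower} is Scott's subdivided clique with two added vertices that force one more color.

\begin{proof}[Proof of Theorem \ref{thm_lower}]
Let $k\geq 2$ be the largest integer with $\binom k2+2\leq n$. Take a clique on vertices $v_1,\ldots,v_{k-1}$ and subdivide each edge once, obtaining $\binom k2$ vertices. Add a vertex $x$ adjacent to all the $v_i$ and a pendant vertex at $x$. Then attach pendant vertices to $v_1$ until the order is $n$.

In an odd coloring, every subdividing vertex shares its color with exactly one of its two neighbors, so the $v_i$ have distinct colors. The pendant vertex at $x$ has the color of $x$. Hence an even number of the $v_i$, that is none, have this color, and at least $k$ colors are used. By the choice of $k$ we have $k(k+1)\geq 2n-2$, and so $(k+1)^2>2n$.
\end{proof}

\section{Proof of the Main Theorem}
\label{section_main}

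Let $G$ be a graph on $n$ vertices and let $T\subseteq V(G)$. A set $S\subseteq V(G)$ is \emph{satisfied} if the vertices of odd degree in $G[S]$ are exactly those of $S\cap T$. In that case $|S\cap T|$ is even. A $T$-coloring is the same as a partition into satisfied sets.

We take the graph apart in rounds, using sets of two kinds. A set $S$ is \emph{removable} if it is satisfied and $G-S$ is connected. Deleting it costs one color, which we can afford when $|S|\geq\sqrt{2n}$. A set $Q$ is \emph{detachable} if $G[Q]$ and $G-Q$ are connected, $|Q\cap T|$ is even, and
$$
|Q|\leq \frac n2,\qquad |N(Q)|\leq\frac{\sqrt{2n}}{4}.
$$
Deleting it costs nothing, because it can be colored afterwards with colors that do not appear on $N(Q)$. We will show that a large $2$-connected graph in which neither step is available has a vertex cover small enough for Theorem \ref{thm_cover}.

We first need ways of producing satisfied sets. In the next lemma each vertex of a suitable set picks one neighbor and tosses a coin. The use of private neighbors to correct parities is due to Scott \cite{Scott92}.

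\begin{lemma}
\label{lemma_coins}
Let $M\subseteq T$ be independent, let $X\subseteq V(G)\setminus M$ and let $w\in X$. Suppose that $m_1$ vertices of $M$ have a neighbor in $X$, and that $m_2$ of them have $w$ as their only neighbor in $X$. Then $X\cup M$ contains a satisfied set of size at least $(m_1+m_2)/2$.
\end{lemma}
\begin{proof}
Let $M_0=(M\cap N(X))\setminus N(w)$, and let $X_1\subseteq X\setminus\{w\}$ be a minimal set with $M_0\subseteq N(X_1)$. By minimality, each $x\in X_1$ can pick a vertex $q_x\in M_0$ whose only neighbor in $X_1$ is $x$.

Form a set $X_2$ by taking $w$ and, independently with probability $\frac12$, each vertex of $X_1$. Let $J$ consist of the vertices of $M$ with an odd number of neighbors in $X_2$. A vertex of $M\cap N(X)$ that has a neighbor in $X_1$ lies in $J$ with probability $\frac12$. One that has none is adjacent to $w$ and always lies in $J$. So we can fix $X_2$ with $|J|\geq (m_1+m_2)/2$.

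In the graph induced by $X_2\cup J$, all vertices of $J$ have odd degree. If $w$ has no neighbor in $J$, delete $w$. Otherwise, if the degree of $w$ has the wrong parity, delete one of its neighbors in $J$. After that, delete $q_x$ for every $x\in X_2\setminus\{w\}$ whose degree has the wrong parity. This vertex is still present, and $x$ is its only neighbor in $X_2\cup J$. What remains is satisfied, and at most $|X_2|$ vertices were deleted.
\end{proof}

The next lemma extends Theorem \ref{thm_fk} to prescribed parities. Linear bounds of this kind are known (see \cite{GHZ,GGHSZZ}), and we include a derivation for completeness.

\begin{lemma}
\label{lemma_fraction}
If $G[L]$ has no isolated vertices, then $L$ contains a satisfied set of size at least $|L|/10004$.
\end{lemma}
\begin{proof}
Let $L_1=L\setminus T$, and let $L_2$ and $L_3$ be the sets of non-isolated and isolated vertices of $G[L\cap T]$, respectively. Theorems \ref{thm_gallai} and \ref{thm_fk} give satisfied sets of sizes at least $|L_1|/2$ and $|L_2|/10000$. Every vertex of $L_3$ has a neighbor in $L_1$, so if $L_3\neq\emptyset$, then Lemma \ref{lemma_coins} gives one of size at least $|L_3|/2$. The largest of these sets is as required.
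\end{proof}

We come to the main lemma, which describes one round.

\begin{lemma}
\label{lemma_main}
There are constants $n_0$ and $c$ such that the following holds. If $G$ is a $2$-connected graph on $n\geq n_0$ vertices and $T\subseteq V(G)$, then $G$ has a detachable set, or a removable set of size at least $\sqrt{2n}$, or a vertex cover of size at most $\sqrt{2n}+c$.
\end{lemma}
\begin{proof}
Put $V=V(G)$, $s=\sqrt{2n}$ and $t=s/8$, so that $n=32t^2$. We take $n$ to be large, and all constants in the $O$- and $\Omega$-notation are absolute. Suppose that there is no detachable set and that
\begin{equation}
\label{eq_small}
\textrm{every removable set has fewer than $s$ vertices.}
\end{equation}
Call a vertex a \emph{hub} if its degree is greater than $t$, and \emph{low} otherwise. Let $H$ be the set of hubs and $I$ the set of low vertices. Since $G$ is $2$-connected, all degrees are at least $2$.

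The first four claims show that there are few hubs and that they are well connected to each other. Claim \ref{claim_w} finds a hub that resembles a branch vertex of a subdivided clique, and Claim \ref{claim_matching} uses it to produce the vertex cover.

\begin{claim}
\label{claim_low}
The set $I$ is independent and contained in $T$.
\end{claim}

A low vertex outside $T$ would be a detachable set by itself, so $I\subseteq T$. Suppose that $u,v\in I$ are adjacent. As $\{u,v\}$ is not detachable, $G-\{u,v\}$ is disconnected. By $2$-connectivity, each of its components has neighborhood $\{u,v\}$. Let $Q$ be the vertex set of a smallest component. Both $Q$ and $Q\cup\{u\}$ are connected, have connected complements, and have at most $n/2$ vertices. Their neighborhoods are $\{u,v\}$ and a subset of $N(u)$, respectively. Since $u\in T$, one of the two sets meets $T$ in an even number of vertices. That set is detachable, a contradiction.

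\begin{claim}
\label{claim_star}
Let $z\in V$, let $J\subseteq N(z)\cap T$ be independent, and put $\sigma=|N(J)\setminus\{z\}|$. If $|J|>\sigma$, then some removable set consists of $z$ and all but at most $\sigma+1$ vertices of $J$. In any case, $|J|<\sigma+s$.
\end{claim}

Let $R\subseteq J$ be given by Lemma \ref{lemma_connect}(b) for the graph $G-z$. If $|J|>\sigma$, then $J\setminus R$ is nonempty. Take $\{z\}\cup (J\setminus R)$ and omit one vertex of $J\setminus R$ if the degree of $z$ has the wrong parity. The resulting set is removable, and the last assertion follows from \eqref{eq_small}.

\begin{claim}
\label{claim_hubs}
There is an absolute integer constant $K$ with $|H|\leq Kt$.
\end{claim}

Write $|H|=\eta t$. Select each vertex of $G$ independently with probability $p=\ln(2+\eta)/t\leq 1$, and add all hubs that have no selected neighbor. The expected size of the resulting set is at most $pn+|H|e^{-pt}\leq 32t\ln(2+\eta)+t$. Every hub is within distance $1$ of it, and so, by Claim \ref{claim_low}, every vertex is within distance $2$. Lemma \ref{lemma_connect}(a) therefore gives a connected set $Y$ with $H\subseteq N[Y]$ and $|Y|=O(t\ln(2+\eta))$.

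Let $X$ be a maximal subset of $H\setminus Y$ that contains the neighborhood of no low vertex. Put $F=X\cup(I\setminus Y)$, and let $L$ be the set of non-isolated vertices of $G[F]$. For every $S\subseteq F$ the graph $G-S$ is connected: it contains $Y$, every hub lies in $N[Y]$, and every low vertex has a neighbor in $H\setminus X$. So $|L|=O(t)$ by Lemma \ref{lemma_fraction} and \eqref{eq_small}.

By the maximality of $X$, for each $y\in H\setminus(X\cup Y)$ there is a low vertex $q_y$ with $N(q_y)\setminus X=\{y\}$. These vertices are distinct. Each has a neighbor in $X$, and hence lies in $L\cup Y$. It follows that the set $Z=L\cup Y\cup(H\setminus X)$ satisfies
$$
|Z|\leq 2|L|+2|Y|=O(t\ln(2+\eta)).
$$
Its complement is $F\setminus L$, so $Z$ is a vertex cover.

Now we count the edges of $G$. Every subset of the independent set $V\setminus(Z\cup T)$ is satisfied, so by Lemma \ref{lemma_connect}(b) and \eqref{eq_small} this set has fewer than $|Z|+s$ vertices. By Claim \ref{claim_star}, every vertex of $Z$ has fewer than $|Z|+s$ neighbors in $T\setminus Z$. Therefore
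$$
\eta t^2=|H|t\leq 2|E(G)|\leq |Z|^2+4|Z|(|Z|+s)=O\left(t^2\ln^2(2+\eta)\right).
$$
This forces $\eta=O(1)$, and the claim follows.

\medskip
For $D\subseteq I$, say that two distinct hubs are \emph{linked outside $D$} if they are adjacent or have a common neighbor in $I\setminus D$.

\begin{claim}
\label{claim_linked}
If a hub $z$ has at most $t/4$ neighbors in a set $D\subseteq I$, then at least $t/4$ hubs are linked to $z$ outside $D$.
\end{claim}

Suppose not, and let $J=(N(z)\cap I)\setminus D$. Then $|J|>t/2$ and $|N(J)\setminus\{z\}|<t/4$. Let $Q$ be the removable set from Claim \ref{claim_star}. It is connected, and $|Q|<s\leq n/2$. Each vertex of $N(Q)$ is a hub linked to $z$ outside $D$, a neighbor of $z$ in $D$, or a vertex of $J\setminus Q$. So $|N(Q)|\leq 3t/4+1\leq 2t$ and $Q$ is detachable, a contradiction.

\begin{claim}
\label{claim_w}
There is a hub $w$ with the following two properties.
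\begin{enumerate}
\item[(i)] There is a set $M_2$ of neighbors of $w$, all of degree $2$, such that $s-O(1)\leq |M_2|<s$.
\item[(ii)] The set $W$ of all $x$ for which $\{w,x\}$ is the neighborhood of a low vertex has size at most $s+O(1)$.
\end{enumerate}
\end{claim}

We begin by setting aside a small structure that keeps the graph connected. Let $\Gamma$ be the graph on $H$ in which two hubs are adjacent if they are linked outside $\emptyset$. It is connected by Claim \ref{claim_low}, and has minimum degree at least $t/4$ by Claim \ref{claim_linked}. Start with $A=\emptyset$, and as long as some hub has more than $t/8$ neighbors in $\Gamma$ outside $N_\Gamma[A]$, add it to $A$. In the end $|A|\leq 8K$, and every hub has at least $t/8$ neighbors in $\Gamma$ that lie in $N_\Gamma[A]$. By Lemma \ref{lemma_connect}(a), there is a set $Y\supseteq A$ of at most $40K$ hubs such that $\Gamma[Y]$ is connected.

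Let every hub in turn pick two of its $\Gamma$-neighbors in $N_\Gamma[A]$, each of which has so far been picked fewer than $32K$ times. This is possible, since at most $2|H|/(32K)\leq t/16$ hubs are ever unavailable. Let $P$ be the set of picked pairs. Let $\Gamma_0$ be the spanning subgraph of $\Gamma$ formed by a spanning tree of $\Gamma[Y]$, one edge to $A$ from each vertex of $N_\Gamma(A)$, and the two edges from each hub to its picks. It has $O(t)$ edges, and hubs outside $Y$ have degree at most $32K+3$ in it.

For each edge of $\Gamma_0$ that is not an edge of $G$, choose a low common neighbor of its ends. Let $R$ consist of these vertices and of all low vertices with a neighbor in $Y$, and put $M=I\setminus R$. By Claim \ref{claim_star}, a hub has fewer than $|H|+s$ low neighbors. Hence $|R|=O(t)$ and
$$
2|M|=s^2-O(t).
$$

Call a set $X\subseteq H\setminus Y$ \emph{safe} if it contains no pair from $P$ and the neighborhood of no low vertex. For such a set, every hub has a pick outside $X$, so $\Gamma_0-X$ is connected. Every edge of $\Gamma_0$ is an edge of $G$ or corresponds to a path through $R$, and every low vertex has a neighbor in $H\setminus X$. Since subsets of safe sets are safe, we conclude that
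\begin{equation}
\label{eq_safe}
\textrm{if $X$ is safe, then every satisfied subset of $X\cup M$ is removable.}
\end{equation}

Let $w$ be a hub with the largest number of neighbors in $M$, and denote this number by $d$. Then $d\geq 2|M|/|H|=\Omega(s)$. In particular $w\notin Y$, so $\{w\}$ is safe. By Lemma \ref{lemma_coins}, \eqref{eq_small} and \eqref{eq_safe}, we get $d<s$. Let $M_2$ be the set of vertices of degree $2$ in $M\cap N(w)$, and put $d_2=|M_2|$. If a vertex of $R$ has neighborhood $\{w,x\}$, then $x\in Y$ or $wx$ is an edge of $\Gamma_0$. Thus $|W|\leq d_2+O(1)$, which proves (ii).

It remains to bound $d_2$ from below. Let $U$ be the set of hubs $x\neq w$ for which $\{w,x\}$ is safe. Any other hub lies in $\{w\}\cup Y\cup W$ or forms a pair of $P$ with $w$, so $|H\setminus U|\leq d_2+O(1)$.

Every $x\in U$ has fewer than $s/2$ neighbors in $M\setminus N(w)$. Indeed, otherwise the choice of $w$ shows that $w$ has at least $s/2$ neighbors in $M\setminus N(x)$ as well. Take $w$, $x$ and all these neighbors, and correct the parities at $w$ and $x$ by omitting at most one neighbor of each. This gives a satisfied set of size at least $s$, contrary to \eqref{eq_small} and \eqref{eq_safe}.

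Now let every low vertex $q$ with at least two neighbors different from $w$ pick a pair $e_q$ of such neighbors. Let $\Lambda$ be the graph on $U$ whose edges are those pairs $e_q$ and those pairs from $P$ that lie in $U$. If $X$ is independent in $\Lambda$, then $X\cup\{w\}$ is safe.

For a hub $x$, let $g(x)$ be the number of vertices $q\in M\setminus N(w)$ with $x\in e_q$. Let $b(x)$ be the number of other low vertices $q$ with $x\in e_q$, plus the number of pairs of $P$ containing $x$. We have $g(x)\leq d$ for all hubs, and $g(x)<s/2$ for $x\in U$. Moreover,
$$
\sum_{x\in U}g(x)\geq 2(|M|-d)-d\,|H\setminus U|\geq s^2-dd_2-O(t)
$$
and
$$
\sum_{x\in U}(b(x)+1)\leq 2(|R|+d+|P|)+|H|=O(t).
$$
For $x\in U$,
$$
\frac{g(x)}{\deg_\Lambda(x)+1}\geq\frac{g(x)}{g(x)+b(x)+1}\geq\frac{g(x)-b(x)-1}{s/2}.
$$
The last inequality is trivial if $g(x)\leq b(x)+1$; otherwise the middle term is at least $(g(x)-b(x)-1)/g(x)$. By Theorem \ref{thm_cw}, there is an independent set $X$ of $\Lambda$ whose weight $g(X)=\sum_{x\in X}g(x)$ satisfies
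$$
g(X)\geq 2s-\frac{2dd_2}{s}-O(1).
$$

No pair $e_q$ lies inside $X$, so at least $d+g(X)$ vertices of $M$ have a neighbor in $X\cup\{w\}$. For the vertices of $M_2$, the only such neighbor is $w$. Lemma \ref{lemma_coins}, \eqref{eq_small} and \eqref{eq_safe} give $d+g(X)+d_2<2s$, and therefore
$$
(d-d_2)+\frac{2d_2}{s}(s-d)\leq O(1).
$$
Both terms on the left are nonnegative. The first shows that $d_2=d-O(1)=\Omega(s)$, and then the second shows that $s-d=O(1)$. This proves (i).

\medskip
From now on we keep only $w$, $M_2$ and $W$ from Claim \ref{claim_w}.

\begin{claim}
\label{claim_matching}
Every matching in $G-(W\cup\{w\})$ has $O(1)$ edges.
\end{claim}

Since $t$ is large, it is enough to consider a matching with $\mu\leq t/20$ edges. Let $B$ be its vertex set. It is disjoint from $M_2$, because $N(M_2)\subseteq W\cup\{w\}$. Put
$$
H_0=(B\cap H)\cup\{w\},\qquad D=B\cup\{w\}\cup M_2\cup\{q\in I: N(q)\subseteq H_0\}.
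$$

Every component of $G-D$ contains a hub. Since $|M_2|<8t$, at most $80$ hubs other than $w$ have more than $t/10$ neighbors in $M_2$, and all of them lie in $W$, hence outside $D$. Let $z\neq w$ be any other hub. By Claim \ref{claim_linked}, at least $t/4$ hubs are linked to $z$ outside $M_2\cup(B\cap I)$. At least $t/10$ of them are not in $H_0$, and for these the linking edge or path has no vertex in $D$, except possibly $z$. So if $z\in D$, then $z$ has a neighbor outside $D$; and if $z\notin D$, then its component in $G-D$ contains at least $t/10$ hubs.

By Claim \ref{claim_hubs}, the graph $G-D$ thus has $O(1)$ components. Also, every hub other than $w$ lies in $N[V\setminus D]$, and every low vertex is adjacent to such a hub. Applying Lemma \ref{lemma_connect}(a) to $G-w$, we obtain a set $Y\subseteq D\setminus\{w\}$ of size $O(1)$ such that $(V\setminus D)\cup Y$ is connected. None of these constants depends on $\mu$.

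Let $X$ be a maximal subset of $(B\cap H)\setminus Y$ such that $X\cup\{w\}$ contains the neighborhood of no low vertex. Put
$$
F=X\cup\big((D\cap I)\setminus(M_2\cup Y)\big),
$$
and let $L$ be the set of non-isolated vertices of $G[F]$. For each $y\in (B\cap H)\setminus(X\cup Y)$ there is a low vertex $q_y$ with $N(q_y)\setminus(X\cup\{w\})=\{y\}$. These vertices are distinct and lie in $D$. Since $y\notin W$, the vertex $q_y$ is not in $M_2$ and has a neighbor in $X$, so $q_y\in L\cup Y$. Every edge of our matching meets $Y$, or contains such a hub $y$, or has both ends in $L$. Consequently,
$$
\mu\leq 2|L|+2|Y|.
$$

Apply Lemma \ref{lemma_fraction} to $L$ with the symmetric difference $T\triangle N(w)$ in place of $T$. We get a set $S'\subseteq L$ with $|S'|\geq|L|/10004$ such that a vertex of $S'$ has an odd number of neighbors in $S'\cup\{w\}$ exactly when it belongs to $T$. There are no edges between $S'$ and $M_2$. So if we take $S'\cup\{w\}\cup(M_2\setminus Y)$ and omit at most one vertex of $M_2\setminus Y$ to correct the parity at $w$, we obtain a satisfied set $S$.

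The graph $G-S$ is connected. Indeed, it contains the connected set $(V\setminus D)\cup Y$, all its hubs lie in $N[V\setminus D]$, and every low vertex is adjacent to a hub outside $X\cup\{w\}$. So \eqref{eq_small} and Claim \ref{claim_w}(i) yield
$$
s>|S|\geq \frac{|L|}{10004}+s-O(1).
$$
Hence $|L|=O(1)$ and $\mu=O(1)$, as claimed.

\medskip
Finally, the vertices of a maximum matching in $G-(W\cup\{w\})$ form, together with $W\cup\{w\}$, a vertex cover of $G$. By Claims \ref{claim_w}(ii) and \ref{claim_matching}, its size is at most $s+O(1)$. This proves the lemma.
\end{proof}

It remains to put the rounds together.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Take $n_0\geq 3$ and $c$ from Lemma \ref{lemma_main}, and let $C=\max\{n_0,c+1\}$. We use induction on $n$. Put $s=\sqrt{2n}$ and $k=\lfloor s+C\rfloor$. If $n<n_0$, or if $G$ has a vertex cover of size at most $s+c$, then Theorem \ref{thm_cover} gives a $T$-coloring with at most $k$ colors. Otherwise, by Lemma \ref{lemma_main}, one of the following three cases occurs.

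Suppose that $G$ has a cut vertex $v$. Then $G$ is the union of two smaller connected graphs $G_1$ and $G_2$ that share only $v$. Let $T_i$ be the subset of $V(G_i)$ of even size that agrees with $T$ on $V(G_i)\setminus\{v\}$. By induction, $G_i$ has a $T_i$-coloring with colors from $\{1,\ldots,k\}$, and we may permute the colors so that the two colorings agree at $v$. In their union, every vertex other than $v$ has the required parity. So does $v$, by the handshaking lemma.

Suppose that $G$ has a detachable set $Q$. By induction, $G-Q$ has a $(T\setminus Q)$-coloring with colors from $\{1,\ldots,k\}$, and $G[Q]$ has a $(T\cap Q)$-coloring with $k'\leq s/\sqrt2+C$ colors. Since $1/\sqrt2+1/4<1$, the integer $k'+|N(Q)|$ is at most $k$. We can therefore color $Q$ using only colors that are absent from $N(Q)$.

Suppose that $G$ has a removable set $S$ with $|S|\geq s$. By induction, $G-S$ has a $(T\setminus S)$-coloring with at most
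$$
\sqrt{s^2-2s}+C\leq s-1+C
$$
colors. One new color for $S$ completes a $T$-coloring of $G$.

The statement about $\odd$ follows by taking $T$ to be the whole vertex set in each component.
\end{proof}

\section{Final remarks}
\label{section_final}

The constant $C$ produced by our proof is large, partly because of the constant in Theorem \ref{thm_fk}, and we have not tried to reduce it. It would be interesting to know the exact maximum of $\odd$ over graphs of order $n$. The graphs in Theorem \ref{thm_lower} show that plain subdivided cliques are not extremal, and we do not know how many further colors can be forced by adding a few vertices to them.

The corresponding question for the maximum degree is not settled here. Aashtab, Akbari, Ghanbari and Shidani \cite{AAGS} conjectured that $\odd(G)\leq\Delta+1$ for every connected graph of even order and maximum degree $\Delta$, and the bound $2\Delta-1$ is proved in \cite{BHKM}. A round of our procedure reduces the order of the graph, whereas a round in \cite{DP} reduces its maximum degree. A version of Lemma \ref{lemma_main} in which the removed set meets the neighborhood of every vertex of high degree would be a natural way to approach the conjecture.

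\end{document}
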